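\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}^2}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\title[Small Fock spaces with arbitrary weights]{Riesz bases of reproducing kernels in small Fock spaces with arbitrary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the space of entire functions that are square integrable against a positive measure, on which no symmetry or regularity is imposed. We call the space small if the integrals of the diagonal of its reproducing kernel over dyadic annuli are bounded. We prove that every small Fock space has a Riesz basis of normalized reproducing kernels, and we describe all such bases by one inequality for the generating function. For the weights $(\log^+|z|)^{1+\beta}$ this yields a geometric criterion, which corrects the one stated by Kellay and Omari. Both theorems fail for some subharmonic weights whose Riesz mass grows arbitrarily slowly. For these weights, existence depends on deformations of the Riesz measure by linear maps arbitrarily close to the identity.
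\end{abstract}
\maketitle

\section{Introduction and statement of main results}

Given a positive Borel measure $\sigma$ on $\C$, finite on compact sets, put
\[
\cF_\sigma=\Big\{f\in\mathrm{Hol}(\C):\ \|f\|^2=\int_\C|f|^2\,d\sigma<\infty\Big\}.
\]
We call $\cF_\sigma$ a \emph{Fock space} if it has infinite dimension and point evaluations are bounded, uniformly on compact sets. When $d\sigma=e^{-2\varphi}dm$, with $m$ the area measure, we write $\cF_\varphi$.

For $\varphi(z)=|z|^2$ there is no Riesz basis of normalized reproducing kernels, by a theorem of Seip \cite{S}. Borichev and Lyubarskii \cite{BL} found such bases for $\varphi_\beta(z)=(\log^+|z|)^{1+\beta}$, $0<\beta\le1$, and Baranov, Belov and Borichev \cite{BBB} did so for a class of regular radial weights. All the bases for $\beta=1$ were determined by Baranov, Dumont, Hartmann and Kellay \cite{BDHK}. Kellay and Omari stated a criterion of the same kind for $0<\beta<1$ in \cite{KO}, and recently for the weights of \cite{BBB} in \cite{KO2}. Existence for irregular radial weights was studied by Isaev and Yulmukhametov \cite{IY1,IY2}. Together with Lutsenko they also obtained sufficient conditions for some non-radial subharmonic weights \cite{ILY1,ILY2}. Belov, Mengestie and Seip \cite{BMS} described the bases in spaces which are already known to have one on a lacunary sequence.

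In this paper we treat existence and description together, for all small spaces. The measure need not be radial or absolutely continuous, and no reference basis is assumed.

\subsection{Description of Riesz bases of $\cF_\sigma$}
Let $\mathrm k_z$ be the reproducing kernel at $z$ and $K(z)=\|\mathrm k_z\|^2$. Zeros can be divided out in $\cF_\sigma$, so $K>0$. Put $\Bbbk_z=\mathrm k_z/\|\mathrm k_z\|$. We say that $\cF_\sigma$ is \emph{small} if
\begin{equation}\label{small}
\sup_{r\ge1}\int_{r\le|z|<2r}K\,d\sigma<\infty .
\end{equation}
By $\Gamma$ we denote a sequence of distinct points tending to infinity, numbered by nondecreasing modulus. We write $\cK_\Gamma=\{\Bbbk_\gamma\}_{\gamma\in\Gamma}$ and $d(z)=\mathrm{dist}(z,\Gamma)$.

\begin{thm}\label{T1}
Let $\cF_\sigma$ be a small Fock space. The following are equivalent.
\begin{enumerate}
\item[(i)] $\cK_\Gamma$ is a Riesz basis for $\cF_\sigma$.
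\item[(ii)] $\cK_\Gamma$ is a Schauder basis for $\cF_\sigma$.
\item[(iii)] $\Gamma$ is the zero set of an entire function $G\notin\cF_\sigma$ with simple zeros such that
\begin{equation}\label{main}
\sup_{z\notin\Gamma}\ \frac{K(z)\,d(z)^2}{|G(z)|^2}\int_\C\frac{|G(\zeta)|^2}{(|\zeta-z|+d(z))^2}\,d\sigma(\zeta)<\infty .
\end{equation}
\end{enumerate}
\end{thm}

For $\varphi_\beta$ this becomes a condition on counting functions. Set
\[
y_n=\Big(\frac{1+n}{1+\beta}\Big)^{1/\beta},\qquad
\mu_n=y_n^{(1-\beta)/4}e^{\beta y_n^{1+\beta}},\qquad
\ell_n=\log\frac{\mu_n}{\mu_{n-1}},
\]
and let $n_\beta(x)=\#\{n\ge1:\ell_n\le x\}$ and $n_\Gamma(x)=\#\{\gamma\in\Gamma:|\gamma|\le e^x\}$. Call $\Gamma$ \emph{separated} if $|\gamma-\gamma'|\ge c(1+|\gamma|)$ for some $c>0$ and all $\gamma\neq\gamma'$ in $\Gamma$.

\begin{coro}\label{Cor}
Let $0<\beta\le1$. Then $\cK_\Gamma$ is a Riesz basis for $\cF_{\varphi_\beta}$ if and only if $\Gamma$ is separated and there are $c,C>0$ such that
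\begin{equation}\label{geom}
\Big|\int_s^t\Big(n_\Gamma(x)-n_\beta(x)-\frac12\Big)dx\Big|\le\frac{t-s}2-c\,(t^\beta-s^\beta)+C,\qquad 0\le s<t .
\end{equation}
\end{coro}

\subsection{Existence of Riesz bases}
Call $\Gamma$ \emph{sparse} if the number of its points in $\{r\le|z|<2r\}$ is bounded in $r$.

\begin{thm}\label{T2}
Every small Fock space has a Riesz basis $\cK_\Gamma$ with $\Gamma$ sparse. Conversely, a Fock space having such a basis is small.
\end{thm}

One would like to extend Theorem \ref{T1} to all subharmonic weights, and to decide existence from the size of the Riesz measure $\frac1{2\pi}\Delta\varphi$. Neither is possible.

\begin{thm}\label{T3}
Let $\Theta:[1,\infty)\to[1,\infty)$ increase to infinity. There are subharmonic functions $\phi_\xi$, $1\le\xi\le2$, with Riesz measures $\nu_\xi$, such that $\nu_\xi$ is the image of $\nu_1$ under $x+\mathrm iy\mapsto x+\mathrm i\xi y$, $\ \nu_\xi(\{|z|<r\})\le\Theta(r)$ for $r\ge1$, and:
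\begin{enumerate}
\item[(a)] $\cF_{\phi_1}$ has no Riesz basis of normalized reproducing kernels, although some $\Gamma$ satisfies condition {\rm(iii)} of Theorem \ref{T1};
\item[(b)] $\cF_{\phi_\xi}$ has such a basis for every $\xi\in(1,2]$.
\end{enumerate}
\end{thm}

In particular, no bi-Lipschitz invariant condition on the Riesz measure characterizes existence.

\subsection{Remarks}\

{\bf 1.} A Fock space $\cF_\varphi$ is small whenever $\varphi$ is subharmonic and its Riesz mass on dyadic annuli is bounded, however this mass is distributed (Lemma \ref{Lsub}). This covers the weights of \cite{BDHK,KO,KO2}. Point masses of any size along a sparse sequence may be added to $\sigma$ without affecting \eqref{small}, because $K$ decreases and $K(t)\sigma(\{t\})\le1$.

{\bf 2.} For $\beta<1$, condition \eqref{geom} differs from the Avdonin type condition of \cite[Theorem 1.1]{KO}. We show in Section \ref{final} that the criterion stated there is neither necessary nor sufficient.

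{\bf 3.} Condition \eqref{main} expresses linear resolvent growth for the operator that multiplies the values $f(\gamma)$ by $\gamma$. Benamara and Nikolski \cite{BN} studied such tests for similarity to a normal operator. Nikolski and Treil \cite{NT} showed that they fail for general rank one perturbations of unitary operators.

{\bf 4.} Several tools are borrowed. Lemma \ref{Lward} rests on the Ward identity of random matrix theory \cite{AKM}. Proposition \ref{Pdec} uses the discretization of quasi-concave functions from interpolation theory \cite{BK} and a commutator argument of Sj\"ostrand \cite{Sj}; its upper estimate is akin to \cite[Theorem 1.1]{BMS}. In Section \ref{Sex} we use the idea that a random perturbation improves the conditioning of eigenvectors, as in \cite{BKMS}.

\medskip
Section \ref{Skey} contains the lemmas. Theorem \ref{T1} and its corollary are proved in Section \ref{Sdes}, Theorem \ref{T2} in Section \ref{Sex}, and Theorem \ref{T3} in Section \ref{Sco}.

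We write $A\lesssim B$ if $A\le CB$ with $C$ independent of the running indices and variables, and $A\asymp B$ if also $B\lesssim A$. The norm in $L^2(E,\sigma)$ is $\|\cdot\|_E$, and $D(a,r)$ is the open disc with centre $a$ and radius $r$.

\section{Key lemmas and preliminary results}\label{Skey}

\subsection{Estimates on the reproducing kernel}

\begin{lem}\label{Lsub}
Let $\cF_\varphi$ be a Fock space. If $\varphi$ is subharmonic outside a disc and its Riesz mass on $\{r\le|z|<2r\}$ is bounded for large $r$, then $\cF_\varphi$ is small.
\end{lem}

\begin{proof}
It suffices to bound $\int_DKe^{-2\varphi}dm$ for $D=D(a,|a|/10)$ with $|a|$ large. We may replace $K$ by the larger kernel $K_X$ of $X=\mathrm{Hol}(4D)\cap L^2(4D,e^{-2\varphi}dm)$. The integral is then invariant under rescaling and under adding harmonic functions to $\varphi$. So let $D=D(0,1)$ and $\varphi(z)=\int_{4D}\log(|z-t|/8)\,d\nu(t)\le0$, with $\nu(4D)\lesssim1$.

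By averaging, $\varphi(z_0)\ge-C$ at some $z_0\in D$. The Ohsawa--Takegoshi theorem \cite{OT} gives $\Phi\in X$ with $\Phi(z_0)=1$ and $\|\Phi\|_X\le C_0e^{-\varphi(z_0)}$, where $C_0$ is absolute. Since $\varphi\le0$, the function $\Phi$ lies in a fixed compact subset of $\mathrm{Hol}(4D)\setminus\{0\}$. Hence it has $O(1)$ zeros in $3D$, and $|\Phi|\gtrsim1$ on some circle $|z|=\rho\in(2,3)$. By the maximum principle, every $f\in X$ vanishing at these zeros, with multiplicities, satisfies $|f|\lesssim\|f\|_X|\Phi|$ on $D$. Such functions form a subspace of bounded codimension. Therefore $\int_DK_Xe^{-2\varphi}dm\lesssim1+\|\Phi\|_X^2\lesssim1$.
\end{proof}

\begin{lem}\label{Lward}
If $\cF_\sigma$ is small, then $\int_{r\le|z|<2r}\Delta\log K\,dm\lesssim1$ for $r\ge1$.
\end{lem}

\begin{proof}
The function $\log K$ is smooth and subharmonic. Put $B(z,\zeta)=|\Bbbk_z(\zeta)|^2$ and $h_z=\bar\partial_z(\mathrm k_z/K(z))\in\cF_\sigma$. Then $\bar\partial_zB=h_z(\zeta)\overline{\mathrm k_z(\zeta)}$, $h_z(z)=0$ and $h_z'(z)=\frac14\Delta\log K(z)$. The reproducing property for $h_z/(\zeta-z)$ gives
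\[
\int\frac{\bar\partial_zB(z,\zeta)}{\zeta-z}\,d\sigma(\zeta)=\frac14\Delta\log K(z).
\]
Take a smooth $0\le\chi\le1$, equal to $1$ on the annulus, supported in $\{r/2\le|z|\le4r\}$, with $|\nabla\chi|\lesssim1/r$. We integrate the Cauchy--Green formula
$\pi\chi(\zeta)K(\zeta)=\int\bar\partial_z(\chi B)(\zeta-z)^{-1}dm(z)$ against $\sigma$ and get
\[
\pi\int\chi K\,d\sigma=\frac14\int\chi\,\Delta\log K\,dm+\iint\frac{\bar\partial\chi(z)B(z,\zeta)}{\zeta-z}\,d\sigma(\zeta)\,dm(z).
\]
The last term is bounded. Indeed, use $\int B\,d\sigma(\zeta)=1$ where $|\zeta-z|\ge r/4$, and use $B\le K(\zeta)$ and \eqref{small} elsewhere.
\end{proof}

\subsection{Systems of rings}
Let $q=100$. A \emph{system of rings} is a sequence
\[
B_k=\{z:||z|-r_k|\le\delta r_k\}\subset\{q^k\le|z|\le2q^k\},\qquad k\ge1,
\]
with a fixed $\delta>0$. We then write
\[
D_k=D(0,r_k),\qquad\Omega_k=D_k\setminus D_{k-1}\quad(D_0=\emptyset),\qquad\omega_k(z)=\min(1,r_k/|z|).
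\]
Let $F$ be meromorphic in $\C$ with no poles in $B_k$. Denote by $P_kF$ the sum of its principal parts at the poles in $D_k$, and put $P_0=0$. Both $P_kF$ outside $D_k$ and $F-P_kF$ inside $D_k$ are Cauchy integrals of $F$ over circles in $B_k$. Averaging over the circles at distance at least $\delta r_k/2$ from $\partial D_k$, we get
\begin{equation}\label{split}
|P_kF-\one_{D_k}F|\lesssim\Big(\frac1{r_k^2}\int_{B_k}|F|^2dm\Big)^{1/2}\omega_k .
\end{equation}

\begin{lem}\label{Lring}
Let $\cF_\sigma$ be small.

{\rm(a)} There are a system of rings and unit vectors $u_k\in\cF_\sigma$ with $|u_k|\gtrsim\sqrt K$ on $B_k$.

{\rm(b)} For these rings put $\eta_k(f)=\max_{B_k}|f|/\sqrt K$. Let $0<\lambda_k\le\lambda_{k+1}\le5\lambda_k$, and let $G$ be entire with $|G|\lesssim\lambda_k\sqrt K$ on $D_k$ and $\eta_k(G)\gtrsim\lambda_k$. Then the zeros of $G$, counted with multiplicity, are sparse, and $|G|\gtrsim\lambda_k\sqrt K$ on the $k$-th ring of some other system.
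\end{lem}

\begin{proof}
On $A=\{q^{k-2}<|z|<q^{k+2}\}$, the function $\frac12\log K$ is the sum of a harmonic function and the potential $\int_A\log(|z-t|/2q^{k+2})\,d\nu(t)\le0$, where $\nu(A)\lesssim1$ by Lemma \ref{Lward}. The mean of this potential over $|z|=q^k$ is bounded. The harmonic part equals $\log|E_k|+O(1)$ for a zero-free $E_k\in\mathrm{Hol}(A)$; to see this, round its coefficient of $\log(|z|/q^k)$ to an integer. So $\sqrt K\lesssim|E_k|$ on $A$, and $\sqrt{K(z_k)}\gtrsim|E_k(z_k)|$ for some $z_k$ with $|z_k|=q^k$.

Consider the holomorphic functions on $\{q^{-2}<|z|<q^2\}$ which are bounded by $C$ and have modulus at least $c$ somewhere in $\{1\le|z|\le2\}$. They form a compact family not containing $0$. Hence, uniformly over the family, each has $O(1)$ zeros in $\{1\le|z|\le q\}$ and is bounded below on a ring of fixed width in $\{1\le|z|\le2\}$.

Applying this to $u_k/E_k$, with $u_k=\Bbbk_{z_k}$, gives (a). It also gives $\sqrt K\asymp|E_k|$ on $B_k$. Applying it to $G/(\lambda_kE_k)$ then gives (b).
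\end{proof}

With the rings of part (a), put $S_kf=u_kP_k(f/u_k)$. This function belongs to $\cF_\sigma$, and by \eqref{split}
\begin{equation}\label{cut}
|S_kf-\one_{D_k}f|\lesssim\Big(\frac1{r_k^2}\int_{B_k}\frac{|f|^2}K\,dm\Big)^{1/2}|u_k|\,\omega_k\lesssim\eta_k(f)\,|u_k|\,\omega_k .
\end{equation}

\begin{lem}\label{Lsparse}
If $\cF_\sigma$ is small and $\cK_\Gamma$ has a bounded biorthogonal system, then $\Gamma$ is sparse.
\end{lem}

\begin{proof}
Let $z\in\Omega_k$, $k\ge2$. Comparing $f$ with $S_kf-S_{k-1}f$ by means of \eqref{cut}, we get
\[
|\langle f,\Bbbk_z\rangle|^2\lesssim\|f\|^2_{\Omega_k}+\frac1{r_k^2}\int_{B_{k-1}\cup B_k}\frac{|f|^2}K\,dm .
\]
By \eqref{small}, the quadratic form on the right has bounded trace. For $\eps>0$, its eigenvectors with eigenvalues above $\eps^2$ span a subspace of dimension $O(\eps^{-2})$, and every $\Bbbk_z$, $z\in\Omega_k$, lies within $O(\eps)$ of this subspace. The mutual distances of the unit vectors $\Bbbk_\gamma$ are bounded below. Taking $\eps$ small, we obtain $\#(\Gamma\cap\Omega_k)\lesssim1$.
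\end{proof}

\subsection{A decomposition of the space}\label{Sdec}
Here $\cF_\sigma$ is any Fock space. Fix a system of rings and an entire function $G\notin\cF_\sigma$, possibly with multiple zeros. Put $N_k=\|G\omega_k\|$ and assume
\begin{equation}\label{R}
N_k\sqrt K\lesssim|G|\quad\text{on }B_k,\qquad k\ge1 .
\end{equation}
Then $N_k$ increases to $\infty$ and $N_k/r_k$ decreases to $0$; in particular $N_{k+1}\asymp N_k$.

Let $k_1=1$, and let $k_{j+1}$ be the least $k>k_j$ with $N_k\ge2N_{k_j}$ and $N_k/r_k\le\frac12N_{k_j}/r_{k_j}$. Put $I_j=[k_j,k_{j+1})\cap\mathbb N$. Then
\begin{equation}\label{decay}
\min(1,r_k/r_l)\,N_l\le2^{1-|i-j|}N_k,\qquad k\in I_i,\ l\in I_j .
\end{equation}
On each $I_j$, either $N_k$ or $N_k/r_k$ varies by a factor at most $2$. Since $N_k^2\ge\sum_l\|G\|_{\Omega_l}^2\min(1,r_k/r_l)^2$, in both cases
\begin{equation}\label{tau}
\sum_{k\in I_j}\tau_k\le4,\qquad\text{where }\tau_k=\|G\|^2_{\Omega_k}/N_k^2 .
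\end{equation}

Let $H_k\subset\cF_\sigma$ be the space of entire functions $h=GR$, where $R$ is rational, vanishes at infinity and has all its poles in $\Omega_k$. For such $h$ put $[h]=\max_{\partial\Omega_k}|R|$. By the maximum principle, $|R|\le[h]\,\omega_k$ off $\Omega_k$. By \eqref{R},
\begin{equation}\label{bd}
|f/G|\lesssim\|f\|/N_k\quad\text{on }B_{k-1}\cup B_k,\qquad f\in\cF_\sigma ,
\end{equation}
with $B_0=\emptyset$. Therefore
\begin{equation}\label{loc}
\|h\|\asymp\|h\|_{\Omega_k}+N_k[h],\qquad h\in H_k,
\end{equation}
and the numbers
\[
\eps_k=\max\{N_k^2[h]^2:\ h\in H_k,\ \|h\|\le1\}
\]
are bounded. Finally, let $\Delta_kf=G\,(P_k-P_{k-1})(f/G)\in H_k$. By \eqref{split} and \eqref{bd},
\begin{equation}\label{proj}
\|\Delta_1f+\dots+\Delta_kf\|\lesssim\|f\|,\qquad\|\Delta_kf-f\|^2_{\Omega_k}\lesssim\tau_k\|f\|^2 .
\end{equation}

\begin{lem}\label{Leps}
We have $\sum_{k\in I_j}\eps_k\lesssim1$.
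\end{lem}

\begin{proof}
Let $k\in I_j$, $k\ge2$. We first construct a test function $h_k=GR_k\in H_k$; if $\eps_k=0$ we take $h_k=0$. Otherwise choose a unit vector $GR\in H_k$ and $z\in\partial\Omega_k$ with $|R(z)|=\sqrt{\eps_k}/N_k$. Put
\[
R^z(\zeta)=\frac{R(\zeta)-R(z)}{\zeta-z}.
\]
By \eqref{bd}, and Cauchy's estimate near $z$, we have $r_k|R^z|\lesssim|R|+\omega_k/N_k$. Thus $GR^z\in H_k$ and $\|GR^z\|\lesssim1/r_k$. Note that $\zeta R^z(\zeta)\to-R(z)$ at infinity and $(R+zR^z)(0)=R(z)$.

If $N_k\asymp\kappa r_k$ on $I_j$, let $R_k$ be the multiple of $R^z$ with $\zeta R_k(\zeta)\to\eps_k/\kappa$. Otherwise $N_k\asymp\kappa$ on $I_j$, and we let $R_k$ be the multiple of $R+zR^z$ with $R_k(0)=\eps_k/\kappa$. In both cases $\|h_k\|^2\lesssim\eps_k$ and $[h_k]\lesssim1/N_k$. For $|\zeta|\le r_{k-1}$ and for $|\zeta|\ge r_k$, the maximum principle gives, respectively,
\[
R_k=\frac{\eps_k}{\kappa\zeta}\one_{|\zeta|\ge r_k}+O\Big(\frac{\omega_k^2}{\kappa r_k}\Big),\qquad
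R_k=\frac{\eps_k}{\kappa}\one_{|\zeta|\le r_{k-1}}+O\Big(\frac1\kappa\min\Big(\frac{|\zeta|}{r_k},\frac{r_k}{|\zeta|}\Big)\Big).
\]

Let $J=[a,b]\subset I_j\setminus\{1\}$ be an interval of integers. The error terms with $k\in J$ add up to $O(\theta)$, where $\theta=\omega_a/N_a$ in the first case and $\theta=\omega_b/N_b$ in the second. We have $\|G\theta\|=1$, and $\theta\asymp1/N_l$ on $\overline{\Omega_l}$ for $l\in J$.

Put $s=\sum_{k\in J}\eps_k$ and choose $p\in J$ with $\sum_{k=a}^p\eps_k=s/2+O(1)$. Let
\[
f=\sum_{k=a}^ph_k-\sum_{k=p+1}^bh_k .
\]
Outside $\bigcup_{l\in J}\Omega_l$ the main terms cancel up to $O(\theta)$, so $|f|\lesssim|G|\theta$ there. On $\Omega_l$, $l\in J$, we have $|f|\lesssim|h_l|+(1+s)|G|/N_l$. On the circle $|\zeta|=r_p$ only the main terms of one sign are present, so $N_p|f/G|\ge cs-C$. By \eqref{bd} and \eqref{tau},
\[
s^2\lesssim1+\|f\|^2\lesssim1+s+s^2\sum_{l\in J}\tau_l .
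\]
Hence $s\lesssim1$ if $\sum_{l\in J}\tau_l$ is below a fixed small constant. By \eqref{tau}, $I_j$ is the union of boundedly many such intervals and single points.
\end{proof}

\begin{prop}\label{Pdec}
Under assumption \eqref{R}, every $f\in\cF_\sigma$ equals $\sum_k\Delta_kf$, and
\[
\Big\|\sum_kh_k\Big\|^2\asymp\sum_k\|h_k\|^2,\qquad h_k\in H_k .
\]
\end{prop}

\begin{proof}
Let $f=\sum h_k$ be a finite sum, so that $h_k=\Delta_kf$. Put
\[
f_i=\sum_{k\in I_i}h_k,\qquad x_i^2=\sum_{k\in I_i}\|h_k\|^2,\qquad Y_j=\bigcup_{l\in I_j}\Omega_l .
\]
On $\Omega_l$, $l\in I_j$, inequality \eqref{decay} and Lemma \ref{Leps} give
\[
\sum_{k\in I_i\setminus\{l\}}|h_k|\le|G|\sum_{k\in I_i}\sqrt{\eps_k}\,\|h_k\|\frac{\omega_k}{N_k}\lesssim2^{-|i-j|}x_i\frac{|G|}{N_l}.
\]
With \eqref{tau} this yields
\begin{equation}\label{off}
\|f_i\|_{Y_j}\lesssim2^{-|i-j|}x_i ,
\end{equation}
and hence $\|f\|^2\lesssim\sum x_i^2$.

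For the converse, \eqref{loc} and \eqref{proj} give $\|h_k\|^2\lesssim\|f\|^2_{\Omega_k}+(\tau_k+\eps_k)\|f\|^2$. So $x_n\lesssim\|f\|$ for every $n$. We apply this to $\sum_i\chi_n(i)f_i$, where $\chi_n(i)=(1-|i-n|/L)_+$ and $L\ge1$. On $Y_j$ this function equals $\chi_n(j)f+\sum_i(\chi_n(i)-\chi_n(j))f_i$. By \eqref{off} and the Cauchy--Schwarz inequality,
\[
x_n^2\lesssim\sum_j\chi_n(j)^2\|f\|^2_{Y_j}+\sum_{i,j}2^{-|i-j|}|\chi_n(i)-\chi_n(j)|^2x_i^2 .
\]
Since $\sum_n|\chi_n(i)-\chi_n(j)|^2\lesssim|i-j|^2/L$, summation over $n$ gives
\[
\sum x_n^2\lesssim L\|f\|^2+L^{-1}\sum x_i^2 .
\]
A large $L$ gives the lower estimate.

Now let $f\in\cF_\sigma$ be arbitrary. By \eqref{proj} and what we have proved, $\sum\Delta_kf$ converges to some $g\in\cF_\sigma$. The function $(f-g)/G$ is entire and is $O(1/N_k)$ on $B_k$. Hence $f=g$.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{Sdes}

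The implication (i)$\Rightarrow$(ii) is clear.

\medskip
(ii)$\Rightarrow$(iii). The biorthogonal system $\{g_\gamma\}$ is bounded, so $\Gamma$ is sparse by Lemma \ref{Lsparse}. Fix $\gamma_0\in\Gamma$ and put $G=(z-\gamma_0)g_{\gamma_0}$. No nonzero element of $\cF_\sigma$ vanishes on $\Gamma$. Hence $G\notin\cF_\sigma$. Also $G$ has no further or multiple zero $a$, since $G/(z-a)$ would be such an element.

For $z\notin\Gamma$, the sequence $1/(\gamma-z)$ tends to $0$ and has total variation $O(1/d(z))$. This follows from sparseness. The terms with $|\gamma|<|z|/2$, if there are any, equal $-1/z+O(|\gamma|/|z|^2)$, and then $d(z)\le2|z|$. There are boundedly many terms with $|z|/2\le|\gamma|\le2|z|$. The sum of the moduli of the remaining terms is comparable to the first of them.

By Abel summation, the operator $\Bbbk_\gamma\mapsto(\bar\gamma-\bar z)^{-1}\Bbbk_\gamma$ has norm $O(1/d(z))$. Its adjoint sends $f$ to the element of $\cF_\sigma$ with values $f(\gamma)/(\gamma-z)$ on $\Gamma$, which is
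\[
f_z(\zeta)=\frac{f(\zeta)-f(z)G(\zeta)/G(z)}{\zeta-z}.
\]
For $f=\Bbbk_z$ we obtain
\[
\frac{\sqrt{K(z)}\,d(z)}{|G(z)|}\cdot\frac{|G(\zeta)|}{|\zeta-z|+d(z)}\le|f(\zeta)|+d(z)|f_z(\zeta)| .
\]
The right side has bounded norm, which proves \eqref{main}.

\medskip
(iii)$\Rightarrow$(i). The functions
\[
g_\gamma(\zeta)=\frac{\sqrt{K(\gamma)}\,G(\zeta)}{G'(\gamma)(\zeta-\gamma)}
\]
belong to $\cF_\sigma$ and are biorthogonal to $\cK_\Gamma$. Letting $z\to\gamma$ in \eqref{main}, Fatou's lemma gives $\|g_\gamma\|_{\C\setminus\{\gamma\}}\lesssim1$. Since $K(\gamma)\sigma(\{\gamma\})\le1$, we get $\|g_\gamma\|\asymp1$. So $\Gamma$ is sparse by Lemma \ref{Lsparse}.

We can therefore choose a system of rings on which $d(z)\asymp|z|$. For $z\in B_k$ we have $d(z)/(|\zeta-z|+d(z))\asymp\omega_k(\zeta)$, so \eqref{main} implies \eqref{R}. The functions $g_\gamma$, $\gamma\in\Gamma\cap\Omega_k$, form a basis of $H_k$. Its Riesz bounds are uniform in $k$, because the dimensions, the vectors and the coefficient functionals are bounded. By Proposition \ref{Pdec}, $\{g_\gamma\}$ is a Riesz basis for $\cF_\sigma$, and hence so is $\cK_\Gamma$. \qed

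\begin{proof}[Proof of Corollary \ref{Cor}]
In $\cF_{\varphi_\beta}$ we have $\|z^n\|\asymp\mu_n$, by \cite[Lemma 3.1]{BBB}. A computation gives $\ell_n=\int_{n-1}^ny_x\,dx+O(1/n)$, $\ \ell_{n+1}-\ell_n\gtrsim1$ and $n_\beta(t)=(1+\beta)t^\beta+O(1)$. Put $\psi(t)=\sum_n(t-\ell_n)_+$. Let $\sigma_n$ be the normalized length on $|z|=e^{\ell_n}$, and let $\sigma=\sum_ne^{-2\psi(\ell_n)}\sigma_n$. Then
\[
K(z)\asymp\sum_n\frac{|z|^{2n}}{\mu_n^2}\asymp e^{2\psi(\log|z|)},\qquad
\int|z|^{2p}d\sigma=\sum_ne^{2(p\ell_n-\psi(\ell_n))}\asymp\mu_p^2 ,
\]
since each sum is comparable to its largest term. So $\cF_\sigma$ is small and equals $\cF_{\varphi_\beta}$ with an equivalent norm. The two spaces have the same sequences $\Gamma$ giving Riesz bases.

On $\{r/2\le|z|\le2r\}$ the function $\sqrt K$ is comparable to the modulus of a monomial. If $\cK_\Gamma$ is a Riesz basis and $r=|\gamma|$, the quotient of $g_\gamma$ by this monomial is bounded there and has modulus $\gtrsim1$ at $\gamma$. Hence $\Gamma$ is separated.

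Assume now that $\Gamma$ is separated. All functions in the space have order zero, so in (iii) we may take $G$ to be the canonical product. For $|z|=e^t\ge1$ it satisfies
\[
|G(z)|\asymp\frac{d(z)}{|z|}\,e^{V(t)}\sqrt{K(z)},\qquad V(t)=\int_0^t(n_\Gamma-n_\beta)\,dx .
\]
We have $d(\zeta)\le|\zeta-z|+d(z)$, and the $\sigma_n$-mean of $d(\zeta)^2/|\zeta|^2$ is comparable to $1$. Hence $\|G\|^2\asymp\sum e^{2V(\ell_n)}$, and \eqref{main} is equivalent to
\begin{equation}\label{V}
\sum_ne^{2V(\ell_n)-2(\ell_n-t)_+}\lesssim e^{2V(t)},\qquad t\ge0 .
\end{equation}
(The points $|z|<1$ add no condition once the sum is finite.) Condition \eqref{geom} says that, with other constants,
\begin{equation}\label{V2}
c(n_\beta(t)-n_\beta(s))-C\le V(t)-V(s)\le t-s-c(n_\beta(t)-n_\beta(s))+C .
\end{equation}
This implies \eqref{V} and $G\notin\cF_\sigma$.

Conversely, \eqref{V} forces the partial sums of $\sum e^{2V(\ell_n)}$ to grow geometrically and the tails of $\sum e^{2V(\ell_n)-2\ell_n}$ to decay geometrically. Together with \eqref{V}, this gives the left inequality in \eqref{V2} when $s\in\{\ell_n\}$ and the right one when $t\in\{\ell_n\}$. The general case follows because $V$ is convex on each $[\ell_n,\ell_{n+1}]$ and bounded on $[0,\ell_1]$.
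\end{proof}

\section{Proof of Theorem \ref{T2}}\label{Sex}

We begin with the converse. Let $\cK_\Gamma$ be a Riesz basis with $\Gamma$ sparse. In the proof of Theorem \ref{T1}, smallness served only to obtain sparseness, so \eqref{R} holds. We have $K\asymp\sum|g_\gamma|^2$. By the maximum principle, $\sum_{\gamma\notin\Omega_k}|g_\gamma/G|^2\lesssim N_k^{-2}$ on $\Omega_k$. Hence $\int_{\Omega_k}K\,d\sigma\lesssim\#(\Gamma\cap\Omega_k)+\tau_k\lesssim1$.

Now let $\cF_\sigma$ be small. We first construct a function satisfying \eqref{R}, and then move its zeros.

\subsection*{Step 1: a function satisfying \eqref{R}}
Take the rings and the seminorms $\eta_k\le\|\cdot\|$ of Lemma \ref{Lring}. Note that $\eta_k(\Bbbk_{r_k})=1$. Fix $n$, and put $G_{n+1}=0$ and $\lambda_k=1$ for $k>n$. For $k=n,n-1,\dots,1$ define $G_k=G_{k+1}+c_k\Bbbk_{r_k}$, where
\[
\begin{cases}
\lambda_k=\lambda_{k+1}/5,\quad c_k=2\lambda_k,&\text{if }\eta_k(G_{k+1})<\lambda_{k+1}/5,\\
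\lambda_k=\min(\eta_k(G_{k+1}),\lambda_{k+1}),\quad c_k=0,&\text{otherwise.}
\end{cases}
\]
Then $\lambda_k\le\lambda_{k+1}\le5\lambda_k$ and $\eta_k(G_k)\ge\lambda_k$. If $\lambda_k<\lambda_{k+1}$, then also $\eta_k(G_k)\le3\lambda_k$. Since $c_l\le(\lambda_{l+1}-\lambda_l)/2$, we have $\sum_{l<k}c_l\le\lambda_k/2$. So $G=G_1$ satisfies $\|G\|\le1/2$ and
\[
\eta_k(G)\ge\lambda_k/2\quad(k\le n),\qquad\eta_k(G)\le4\lambda_k\quad\text{if }\lambda_k<\lambda_{k+1}.
\]
We claim that, uniformly in $n$ and $k$,
\begin{equation}\label{claim}
\|G\|_{D_k}\lesssim\lambda_k,\qquad|G|\lesssim\lambda_k\sqrt K\quad\text{on }D_k .
\end{equation}

Put $X=\sup_k\|G\|_{D_k}/\lambda_k<\infty$. Since $q>5$, we have $\|G\omega_k\|\lesssim X\lambda_k$. Let $k$ be such that $\lambda_k<\lambda_{k+1}$, and write $f=S_kG=\one_{D_k}G+e$. By \eqref{cut}, $|e|\lesssim\lambda_k|u_k|\omega_k$. As $G$ is a combination of kernels,
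\[
|\langle f,G\rangle|\le\sum_lc_l\frac{|f(r_l)|}{\sqrt{K(r_l)}}\lesssim\lambda_k\|f\|+\lambda_k^2\sum_{l>k}5^{l-k}\frac{r_k}{r_l}\lesssim\lambda_k\|f\|+\lambda_k^2 .
\]
Moreover, in $L^2(\sigma)$,
\[
|\langle f,G-f\rangle|=|\langle e,\one_{\C\setminus D_k}G\rangle-\langle f,e\rangle|\lesssim\lambda_k^2X+\lambda_k\|f\| .
\]
Thus $\|f\|\lesssim\lambda_k\sqrt{1+X}$. Since $G=f-e$ on $D_k$, both estimates \eqref{claim} hold for this $k$ with an extra factor $\sqrt{1+X}$. They extend to every $k\le n$, by passing to the first $k'\ge k$ with $\lambda_{k'}<\lambda_{k'+1}$, for which $\lambda_{k'}=\lambda_k$. They are trivial for $k>n$. In particular $X\lesssim\sqrt{1+X}$, and the claim follows.

Divide $G$ and all the $\lambda_k$ by $\lambda_1$, and let $n\to\infty$ along a subsequence. By Montel's theorem we obtain an entire $G$ and numbers $1\le\lambda_k\le\lambda_{k+1}\le5\lambda_k$ satisfying \eqref{claim} and $\eta_k(G)\ge\lambda_k/2$ for all $k$. By Lemma \ref{Lring}(b), the zeros of $G$ are sparse, and on a new system of rings $|G|\gtrsim\lambda_k\sqrt K\gtrsim\|G\omega_k\|\sqrt K$. We use these rings from now on.

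If $G\in\cF_\sigma$, we replace it by $zG$. Indeed, $\|zG\omega_k\|\le r_k\|G\|$ and $|zG|\gtrsim r_k\sqrt K$ on $B_k$, and the last bound shows that $zG\notin\cF_\sigma$. In either case we are in the setting of Section \ref{Sdec}, with $\dim H_k\le n_0$ for some $n_0$.

\subsection*{Step 2: small perturbations preserve \eqref{R}}
Put $s_k=N_k\sqrt{\tau_k+\eps_k}$. Take any $h_k=GR_k\in H_k$ with $\|h_k\|\le\alpha s_k$, where $\alpha>0$ is a small constant. By \eqref{bd}, we may assume that $|R_k|\le1/2$ on $B_{k-1}\cup B_k$ and off $\Omega_k$. Also $[h_k]\le\alpha(\tau_k+\eps_k)$. Define
\[
\widetilde G=G\,(1+R_1)\prod_{k\ge2}\frac{1+R_k}{1+R_k(0)},\qquad\pi_k=\prod_{l=2}^k|1+R_l(0)|^{-1}.
\]
We have $|R_l(z)|\le r_l/(2|z|)$ outside $D_l$ and $|R_l(z)-R_l(0)|\le|z|/r_{l-1}$ in $D_{l-1}$. Hence $\widetilde G$ is entire, and $\Pi_k=\widetilde G/(G+h_k)$ satisfies $|\Pi_k|\asymp\pi_k$ on $\overline{\Omega_k}$. In particular $|\widetilde G|\asymp\pi_k|G|$ on $B_k$. By Rouch\'e's theorem, $\widetilde G$ has $\dim H_k$ zeros in $\Omega_k$.

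By \eqref{tau} and Lemma \ref{Leps}, we can fix $\alpha$ so that $\pi_l/\pi_k\lesssim(3/2)^{|i-j|}$ for $k\in I_i$, $l\in I_j$. Since $\|\widetilde G\|_{\Omega_l}\lesssim\pi_ls_l$, inequality \eqref{decay} gives, for $k\in I_i$,
\[
\|\widetilde G\omega_k\|^2\lesssim\pi_k^2N_k^2\sum_j\Big(\frac34\Big)^{2|i-j|}\sum_{l\in I_j}(\tau_l+\eps_l)\lesssim\pi_k^2N_k^2 .
\]
So $\widetilde G$ satisfies \eqref{R}. It is not in $\cF_\sigma$, because $|\widetilde G|/\sqrt K\gtrsim\pi_kN_k\gtrsim(4/3)^i$ on $B_k$.

The spaces attached to $\widetilde G$ are $\widetilde H_k=\Pi_kH_k$, and
\begin{equation}\label{iso}
\|\Pi_kh\|\asymp\pi_k\|h\|,\qquad h\in H_k .
\end{equation}
The upper bound follows from \eqref{loc} for $\widetilde G$ and for $G$. For the lower bound, combine \eqref{loc} with $\|\Pi_kh\|\gtrsim\pi_k\|h\|_{\Omega_k}$ and
$\|\Pi_kh\|\ge\max_{\partial\Omega_k}|\Pi_kh|/\sqrt K\gtrsim\pi_kN_k[h]$.

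\subsection*{Step 3: choice of the perturbation}
Suppose that $H_k\ne\{0\}$, and let $K_k$ be the diagonal of its reproducing kernel. It is positive on $\Omega_k$. Choose $h,g$ independently and uniformly in the ball of radius $\varrho=\alpha s_k$ of $H_k$. Then $\Phi=(G+h)/g$ is rational of degree at most $n_0$, and $\Phi(\infty)=\infty$. We claim that, for $c=1/(2n_0)$, both of the following hold with positive probability:
\begin{enumerate}
\item[(A)] $|g(\gamma)|\ge c\varrho\sqrt{K_k(\gamma)}$ at every zero $\gamma\in\Omega_k$ of $G+h$;
\item[(B)] $\Phi$ has no critical value in $D(0,c)$.
\end{enumerate}
A subset of the ball has probability at most $n_0c^2$ if its sections by a family of parallel complex lines have area at most $\pi c^2\varrho^2$. Fixing $h$, we see that (A) fails with probability at most $n_0^2c^2$. Now fix $g$. Replacing $h$ by $h+\lambda g$ translates the at most $2n_0$ critical values by $\lambda$. So (B) fails with probability at most $2n_0^2c^2$. This proves the claim. Fix such a pair and put $h_k=h$.

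Let $\gamma\in\Omega_k$ be a zero of $G+h$. It is simple, by (A) and (B). Put $e_\gamma=(G+h)/(z-\gamma)\in H_k$. The branch of $\Phi^{-1}$ sending $0$ to $\gamma$ is univalent in $D(0,c)$. By Koebe's theorem, $|\Phi|<c$ on $D(\gamma,d_\gamma)$, where $d_\gamma=c/(4|\Phi'(\gamma)|)$. Since $|\Phi|\ge1$ on $\partial\Omega_k$, we have $d_\gamma\le r_k$. By Schwarz's lemma $|e_\gamma|\le|g|/d_\gamma$ in this disc, and clearly $|e_\gamma|\le|G+h|/d_\gamma$ outside it. Hence $\|e_\gamma\|_{\Omega_k}\lesssim s_k/d_\gamma$.

As $\gamma\notin B_{k-1}\cup B_k$, we have $[e_\gamma]\asymp1/r_k$. The definition of $\eps_k$ and \eqref{loc} give
\[
N_k[e_\gamma]\le\sqrt{\eps_k}\,\|e_\gamma\|\lesssim\frac{s_k}{d_\gamma}+\frac{\sqrt{\eps_k}N_k}{r_k}\lesssim\frac{s_k}{d_\gamma}.
\]
Using \eqref{loc} again, and then (A), we get
\[
\|e_\gamma\|\lesssim s_k|\Phi'(\gamma)|=s_k\frac{|e_\gamma(\gamma)|}{|g(\gamma)|}\lesssim\frac{|e_\gamma(\gamma)|}{\sqrt{K_k(\gamma)}} .
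\]
Thus the basis $\{e_\gamma/\|e_\gamma\|\}$ of $H_k$ has bounded coefficient functionals. Its Riesz bounds are therefore uniform in $k$.

Let $\Gamma$ be the zero set of $\widetilde G$; it is sparse. By \eqref{iso} and Proposition \ref{Pdec} for $\widetilde G$, the functions $\Pi_ke_\gamma=\widetilde G/(z-\gamma)$, once normalized, form a Riesz basis for $\cF_\sigma$. The normalized biorthogonal system is $\cK_\Gamma$, up to unimodular factors. This completes the proof. \qed

\section{Proof of Theorem \ref{T3}}\label{Sco}

\subsection{The weights}
Let $v_0,v_1,v_2$ be the images of the cube roots of unity under $x+\mathrm iy\mapsto x+\mathrm i\xi y$. Fix real numbers $a_n\ge10^n$ with $a_{n+1}\ge10a_n$ and $\frac12+\sum_{a_n\le r+1}3^n\le\Theta(r)$ for $r\ge1$.

Near $a_n$ we place a cluster depending on a large parameter $A=A_n\ge a_n$. Put $\rho_j=e^{-A(3^j-1)/2}$, so that $\log(\rho_j/\rho_{j+1})=A3^j$. For a word $Q=i_1\dots i_j$ in the letters $0,1,2$, of length $|Q|=j\le n$, set
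\[
z_Q=a_n+\rho_1v_{i_1}+\dots+\rho_jv_{i_j}.
\]
Let $T_n=\{z_Q:|Q|=n\}$ and $T=\bigcup T_n$, and put $\delta_t=\rho_{n+1}$ for $t\in T_n$. Define
\[
G(z)=\prod_{t\in T}\Big(1-\frac zt\Big),\qquad W(z)=\frac1{|z|}\prod_{t\in T}\frac{|z-t|^2}{|(z-t)^2-\delta_t^2|},\qquad e^{-2\phi_\xi}=\frac W{|G|^2}.
\]
The Riesz measure of $\phi_\xi$ consists of masses $1/2$ at $0$ and at the points $t\pm\delta_t$, so it has the required properties. For $f=GF$ we have $\|f\|^2=\int|F|^2W\,dm$. Outside the discs $D(t,2\delta_t)$ we have $W\asymp1/|z|$. Inside such a disc, $|z|W$ is comparable to the factor with index $t$.

In this section $d(z)=\mathrm{dist}(z,T)$. By $o(1)$ we mean a quantity that tends to $0$ as $A_n\to\infty$ with $n$ fixed, uniformly in $\xi$ and in the other variables. We take $A_n$ so large that each such quantity below is at most $\eps10^{-n}$, with $\eps$ a small constant.

\subsection{A model for the space}
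Let $M_n$ be the space of functions $c$ on words of length $n$. Denote by $c_Q$ the mean of $c$ over the words beginning with $Q$, and put
\[
\|c\|^2=\sum_{|Q|\le n}3^{-|Q|}|c_Q|^2,\qquad F_c(z)=\sqrt{\frac{a_n}A}\ 3^{-n}\sum_{|Q|=n}\frac{c_Q}{z-z_Q}.
\]
On the annulus $10\rho_{j+1}<|z-z_Q|<\rho_j/10$, where $j=|Q|$, we have
\[
\sqrt{\frac A{a_n}}\,F_c(z)=\frac{3^{-j}c_Q}{z-z_Q}+O_n\Big(\frac1{\rho_j}+\frac{\rho_{j+1}}{|z-z_Q|^2}\Big)\|c\| .
\]
The main term contributes an amount comparable to $3^{-j}|c_Q|^2$ to $\int|F_c|^2W\,dm$. The error terms and the rest of $D(a_n,1)$ contribute $o(1)\|c\|^2$, because of the factor $1/A$. Hence
\begin{equation}\label{model}
\int_{D(a_n,1)}|F_c|^2W\,dm\asymp\|c\|^2,\qquad|F_c(z)|\le\frac{o(1)\|c\|}{1+|z|}\quad\text{for }|z-a_n|\ge1 .
\end{equation}
Thus $(c^n)\mapsto G\sum_nF_{c^n}$ embeds $M=\bigoplus M_n$ isomorphically in $\cF_{\phi_\xi}$.

This map is onto. Let $GF\in\cF_{\phi_\xi}$, and let $F_{c^n}$ be the polar part of $F$ on $T_n$. As in \eqref{split}, $F-F_{c^n}$ is bounded on $D(a_n,1)$ by a multiple of the $L^2$ norm of $F$ on $1<|z-a_n|<3$. So $\|c^n\|^2\lesssim\int_{D(a_n,3)}|F|^2W\,dm$. Then $F-\sum F_{c^n}$ is entire and lies in $L^2(W\,dm)$. Its circular means increase, so it is zero.

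We identify $\Bbbk_z$ with the corresponding evaluation functional on $M$, normalized in $M^*$. For $z\in D(a_n,1)$, let $Q$ be the longest word of length $j<n$ with $|z-z_Q|\le\sqrt{\rho_j\rho_{j+1}}$, or the empty word if there is none. Then $d(z)\asymp\min_i|z-z_{Qi}|$ and
\begin{equation}\label{node}
\sqrt{\frac A{a_n}}\,F_c(z)=3^{-j-1}\sum_{i=0}^2\frac{c_{Qi}}{z-z_{Qi}}+\frac{o(1)\|c\|}{d(z)} .
\end{equation}
A \emph{functional at $Q$} with parameter $\zeta\in\C\cup\{\infty\}$ is a unit vector of $M_n^*$ proportional to $c\mapsto\sum_ic_{Qi}/(\zeta-v_i)$. For $\zeta=v_i$ this means $c\mapsto c_{Qi}$, and for $\zeta=\infty$ it means $c\mapsto c_Q$.

Let $U_n=\{|z-a_n|\le e^{-\sqrt A}\}$. For $z\in U_n$, the other clusters contribute $O(1)$ by \eqref{model}, which is negligible next to $A^{-1/2}/d(z)$. So \eqref{node} gives the first of the following facts. The second follows from $\rho_1e^{\sqrt A}=o(1)$.
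\begin{enumerate}
\item[(E1)] If $z\in U_n$, then $\Bbbk_z$ is within $o(1)$ of a functional at $Q$ with parameter $(z-z_Q)/\rho_{j+1}$.
\item[(E2)] If $z\notin U_n$, $c\in M_n$ and $c_\emptyset=0$, then $|F_c(z)|\le o(1)\|c\|\,|F_{\one}(z)|/\|\one\|$, where $\one\in M_n$ is the constant function.
\end{enumerate}

\subsection{Proof of (b)}
The space $M_n$ is the orthogonal sum of the constants and the Haar spaces $V_Q$, $|Q|<n$. Here $V_Q$ consists of the functions of mean zero which are supported by the words beginning with $Q$ and depend there only on the next letter.

For $\xi>1$, the function $\sum_i1/(\zeta-v_i)$ has two distinct zeros $\zeta_\pm=\pm\frac{\mathrm i}2\sqrt{\xi^2-1}$. The functionals at $Q$ with parameters $\zeta_\pm$ vanish on every summand except $V_Q$. On $V_Q$ they form a basis, with bounds depending only on $\xi$. Together with the normalized functionals $c\mapsto c_\emptyset$, one for each $n$, they form a Riesz basis of $M^*$.

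By (E1), the kernels at the points $z_Q+\rho_{|Q|+1}\zeta_\pm$ and $a_n+e^{-\sqrt A}$ are quadratically close to this basis. After removing finitely many of them, we have a Riesz sequence whose span has finite codimension. Since all kernels together are complete, we can add finitely many to obtain a Riesz basis.

\subsection{Proof of (a)}
We first check (iii) for $\Gamma=T$. Clearly $G\notin\cF_{\phi_1}$. Let $I(z)$ be the integral in \eqref{main}. If $|z-a_n|\ge1$ for all $n$, then $I(z)\lesssim1$, and $Kd^2/|G|^2\lesssim1$ at $z$ by \eqref{model}. If $|z-a_n|<1$, take $j$ as in \eqref{node}. Since $|c_{Qi}|^2\le3^{j+1}\|c\|^2$, we have
\[
\frac{K(z)d(z)^2}{|G(z)|^2}\lesssim d(z)^2+\frac{a_n}{A3^j},\qquad I(z)\lesssim1+\frac1{a_n}\log\frac2{\max(d(z),\rho_{n+1})}.
\]
The logarithm is $O(A3^j)$ and $A\ge a_n$, so \eqref{main} holds.

Now let $\xi=1$ and suppose that some $\cK_\Gamma$ is a Riesz basis. Let $n$ be large; the constants below do not depend on $n$. By (E1) and the lower Riesz bound, $\#(\Gamma\cap U_n)\le\dim M_n=3^n$. Replace the kernels at these points by the functionals given by (E1). We get a Riesz sequence $\cB$ in $M_n^*$, with uniform bounds. By (E2) and the Bessel inequality for $\one$, the other points of $\Gamma$ contribute $o(1)\|c\|^2$ to the frame sum of any $c\in M_n$ with $c_\emptyset=0$. Therefore
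\begin{equation}\label{frame}
\|c\|^2\lesssim\sum_{L\in\cB}|L(c)|^2,\qquad c\in M_n,\ c_\emptyset=0 .
\end{equation}

Let $M_Q$ be the space of functions supported by the words beginning with $Q$, and let $\one_Q$ be the indicator of these words. Let $\cB_Q$ consist of the members of $\cB$ at words beginning with $Q$. They depend only on $c\one_Q$. The other members of $\cB$ vanish on the elements of $M_Q$ of mean zero.

Call $Q$ \emph{deficient} if $\cB_Q$ annihilates some nonzero $b\in M_Q$. By \eqref{frame}, every such $b$ has $b_Q\ne0$. So $b$ is unique up to a factor, and $\#\cB_Q=\dim M_Q-1$. If $Q$ is not deficient, then $\#\cB_Q=\dim M_Q$.

Let $Q$ be deficient, $|Q|=j$, and normalize $b_Q=1$. Applying \eqref{frame} to $b-\one_Q$ gives
\begin{equation}\label{bsize}
\|b\|^2\lesssim\|\one_Q\|^2\lesssim(n-j+1)3^{-j}.
\end{equation}
We claim that there is $c_0>0$ such that, for every $P$ beginning with $Q$ with $|P|<n$,
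\begin{equation}\label{growth}
\frac13\sum_i|b_{Pi}|^2\ge(1+c_0)|b_P|^2 .
\end{equation}
This is clear if $b_P=0$ or some $b_{Pi}=0$. Otherwise $P,P0,P1,P2$ are all deficient. Counting shows that $\cB$ has exactly two functionals at $P$, and both annihilate $b$. If \eqref{growth} fails with $c_0$ small, then all the ratios $b_{Pi}/b_P$ are close to $1$. Since now
\[
\sum_i\frac1{\zeta-v_i}=\frac{3\zeta^2}{\zeta^3-1},
\]
both parameters are close to $0$. The norm of $c\mapsto\sum\alpha_ic_{Pi}$ is comparable to $|\alpha|\,(3^{|P|}/(n-|P|))^{1/2}$. So the two functionals are almost proportional, contrary to the lower Riesz bound. This proves \eqref{growth}.

Iterating \eqref{growth} gives $\|b\|^2\ge(1+c_0)^{n-j}3^{-j}$. By \eqref{bsize}, $n-j<p$ for some fixed integer $p$. Thus no word of length $n-p$ is deficient. The sets $\cB_Q$, $|Q|=n-p$, then have $3^n$ elements in all. So they exhaust $\cB$, and $\cB$ is a basis of $M_n^*$. Consequently $\|c\|^2\asymp\sum_{L\in\cB}|L(c)|^2$ for all $c\in M_n$.

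Take $c(i_1\dots i_n)=\exp(2\pi\mathrm i\,i_{n-p}/3)$. Then $|L(c)|=|L(\one)|$ for all $L\in\cB$. But $\|c\|^2=p+1$ and $\|\one\|^2=n+1$. This is a contradiction for large $n$. \qed

\section{Final remarks}\label{final}

Let $0<\beta<1$ and write $\log|\gamma_n|=y_n+\delta_n$, $n\ge0$. The criterion of \cite[Theorem 1.1]{KO}, which is also a case of \cite[Theorem 1.1]{KO2}, requires that $\Gamma$ be separated, that $\delta_n=O(y_{n+1}-y_n)$, and that for some $N$
\begin{equation}\label{old}
\limsup_{n\to\infty}\frac1{y_{n+N}-y_n}\Big|\sum_{k=n+1}^{n+N}\delta_k\Big|<\frac12 .
\end{equation}
Here $y_n-y_{n-1}\to\infty$ and $y_n-\ell_n\sim\frac12(y_n-y_{n-1})$. Two examples show that this criterion has to be replaced by that of Corollary \ref{Cor}.

{\bf 1.} Let $\gamma_0=1$ and $\gamma_n=e^{\ell_n+1}$ for $n\ge1$. For large $n$, the function $n_\Gamma-n_\beta$ equals $0$ on $[\ell_n,\ell_n+1)$ and $1$ on $[\ell_n+1,\ell_{n+1})$. So \eqref{V2} holds and $\cK_\Gamma$ is a Riesz basis. However, the upper limit in \eqref{old} equals $1/2$ for every $N$.

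{\bf 2.} Let $\log\gamma_{2n}=\frac14y_{2n}+\frac34y_{2n+1}$ and $\log\gamma_{2n+1}=y_{2n+1}$. All three conditions hold, and the upper limit is $3/8$ for $N=2$. However, $n_\Gamma-n_\beta=-1$ on the intervals $(\ell_{2n+1},\log\gamma_{2n})$, whose lengths tend to infinity. So $\cK_\Gamma$ is not a Riesz basis. This can also be seen directly. At both $\gamma_{2n}$ and $\gamma_{2n+1}$, the term of index $2n+1$ dominates the series $K(z)=\sum_p|z|^{2p}/\|z^p\|^2$. Hence $\|\Bbbk_{\gamma_{2n}}-\Bbbk_{\gamma_{2n+1}}\|\to0$.

\end{document}
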